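\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cond}[thm]{Condition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\SL}{SL}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\jj}{\mathbf{j}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{The girth of the Lazebnik--Ustimenko graphs\\ over fields of square order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the girth of the Lazebnik--Ustimenko graph $D(k,q)$ for every $k\ge2$ and every
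odd prime power $q$ which is a square. It equals $k+5$ for odd $k$ and $k+4$ for even $k$, as
conjectured by F\"uredi, Lazebnik, Seress, Ustimenko and Woldar. The required cycles come from
units of a quaternion order over a polynomial ring.
\end{abstract}

\section{Introduction}

Let $q$ be a power of a prime $p$, and let $k\ge2$ be an integer. Lazebnik and Ustimenko
\cite{LU} defined a $q$-regular bipartite graph $D(k,q)$ on $2q^k$ vertices by a triangular
system of quadratic equations, and showed that its girth is at least
\[
 g_k=\begin{cases} k+5&\text{if $k$ is odd},\\ k+4&\text{if $k$ is even}.\end{cases}
\]
The connected components of these graphs are a standard source of dense graphs without short
cycles \cite{LUW}. The \emph{girth conjecture} for $D(k,q)$ says that the girth is exactly $g_k$
whenever $q\ge4$. It goes back to the 1995 paper of F\"uredi, Lazebnik, Seress, Ustimenko and
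Woldar \cite{FLSUW}; we use the formulation in \cite[Conjecture~6]{LW}.

For odd $k$, the conjecture was proved in \cite{FLSUW} when $g_k/2$ divides $q-1$, and by Cheng,
Chen and Tang \cite{CCT} when $g_k/2$ divides $p^t(q-1)$ for some $t$. Xu, Cheng and Tang
\cite{XCT} obtained further cases by doubling the length of a cycle, and Zhang, Cheng, Tang and
Xu \cite{ZCTX} treated $k=2(p^s+1)p^t-4$ for odd $q>3$. Very recently the conjecture was proved
in characteristic $2$ \cite{Char2}. For a fixed odd $q$, the results just listed apply only to a
sparse set of $k$. To our knowledge, there was no odd $q$ for which the conjecture was known for
all $k$.

In this paper we prove the conjecture for all $k$ when $q$ is an odd square. Together with
\cite{Char2}, this settles it over every field of square order. We do not settle the case
where $q$ is odd and not a square.

We first show that the conjecture is equivalent to the solvability of one trace equation for a
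product of $2\times2$ matrices. The difficulty in this equation is that all of its unknowns must
be nonzero, while their number grows with $k$ and the field is fixed. We look for the unknowns in
the form $\alpha\pm1$ with $\alpha\in\F_{p^2}$ of trace zero, so that they cannot vanish. The
products which arise are then units of a quaternion order, and the Hasse principle supplies a
unit with the required trace.

Several ingredients have precedents. Yang, Cai, Zhang and Sun \cite{YCZS} related $D(4n-5,q)$ to a
congruence quotient of a Bruhat--Tits tree in order to bound its eigenvalues. Our matrix
description is a variant of theirs, and we verify it directly. The substitution $\alpha\pm1$ is
the Geronimus relation between Jacobi and Verblunsky coefficients, and our factorization of units
is a form of the Schur algorithm; see \cite{Simon}. The division argument is an instance of Cohn's
method for free products of fields \cite{Cohn}. Finally, anisotropic Hermitian forms were used by
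Bosma and Gruenewald \cite{BG} and by Hines \cite{Hines} to produce complex continued fractions
with bounded partial quotients, and anisotropy plays the same role here.

\paragraph{Outline of the paper and main results.}
In Section~\ref{sec:graphs}, we attach edges of $D(k,q)$ to matrices over $\F_q[z]$. We deduce that
$D(2r-4,q)$ has a cycle of length $2r$ if and only if the equation
\begin{equation}\label{eq:trace}
 \Tr\left(\begin{pmatrix}z&b_1\\c_1&0\end{pmatrix}\cdots
 \begin{pmatrix}z&b_r\\c_r&0\end{pmatrix}\right)=z^r
\end{equation}
has a solution with all $b_j,c_j\in\F_q^\times$ (Proposition~\ref{prop:cycle}). This part is
valid for every $q$.

Section~\ref{sec:main} contains the statements of our results. The main one is the following.

\begin{thm}[Theorem~\ref{thm:main}]
Let $q$ be an odd prime power which is a square, and let $k\ge2$.
\begin{enumerate}
\item The girth of $D(k,q)$ is $g_k$.
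\item The graph $D(k,q)$ has a cycle of every even length $\ell$ with $g_k\le\ell<2g_k$.
\end{enumerate}
\end{thm}

It rests on Theorem~\ref{thm:trace}, which solves \eqref{eq:trace} with a more general polynomial
on the right hand side. In Section~\ref{sec:order}, we study the units and the right ideals of the
quaternion order and prove Theorem~\ref{thm:trace}. In Section~\ref{sec:proof}, we check the local
hypothesis of that theorem for the polynomial $z^r$ and deduce the main theorem.

\medbreak
\noindent{\bfseries Notation.}\quad
A \emph{reduced closed walk} of length $\ell\ge1$ in a graph is a family of vertices
$(v_j)_{j\in\mathbb Z/\ell\mathbb Z}$ such that $v_j$ is adjacent to $v_{j+1}$ and
$v_{j-1}\ne v_{j+1}$ for all $j$. A cycle is a reduced closed walk whose vertices are distinct.
The letter $z$ denotes an indeterminate, and $T=z^2$.

\section{Notation on graphs and matrices}\label{sec:graphs}

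In this section $q$ is an arbitrary prime power.

\subsection{The graphs $D(k,q)$}

\begin{defn}\label{def:graph}
The vertex set of $D(k,q)$ consists of two copies of $\F_q^k$, whose elements are called points and
lines. A point $(x_1,\dots,x_k)$ and a line $[y_1,\dots,y_k]$ are adjacent if, for $2\le i\le k$,
\begin{equation}\label{eq:adj}
 x_i+y_i=\begin{cases}
 x_1y_{i-1}&\text{if $i=2,3$},\\
 x_{i-2}\,y_1&\text{if $i\ge4$ and $i\equiv0,1\pmod4$},\\
 x_1y_{i-2}&\text{if $i\ge4$ and $i\equiv2,3\pmod4$}.
 \end{cases}
\end{equation}
\end{defn}

These are the equations of \cite{LU}, after renaming the coordinates and changing some of their
signs. Since the system is triangular, every vertex has exactly one neighbor with a given first
coordinate.

\begin{thm}[{\cite{LU}; see also \cite{LW}}]\label{thm:LU}
The graph $D(k,q)$ is edge-transitive, and its girth is at least $g_k$.
\end{thm}

\subsection{Edges attached to matrices}

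Let $U\subset\SL_2(\F_q[z])$ be the group of matrices which are congruent to $1$ modulo $z$, whose
diagonal entries are even polynomials, and whose other two entries are odd polynomials. For
$u\in\F_q$ it contains
\[
 E^+(u)=\begin{pmatrix}1&uz\\0&1\end{pmatrix},\qquad
 E^-(u)=\begin{pmatrix}1&0\\uz&1\end{pmatrix}.
\]
For $h\in U$, let $\lambda_n(h)$ (resp.\ $\mu_n(h)$) be the coefficient of $z^n$ in the sum of the
two entries of the first (resp.\ second) row of $h$. These coefficients determine $h$. Right
multiplication changes them as follows, for $n\ge1$:
\begin{itemize}
\item $E^+(u)$ adds $u\lambda_{n-1}$ to $\lambda_n$ for odd $n$, and $u\mu_{n-1}$ to $\mu_n$ for even $n$;
\item $E^-(u)$ adds $u\lambda_{n-1}$ to $\lambda_n$ for even $n$, and $u\mu_{n-1}$ to $\mu_n$ for odd $n$.
\end{itemize}
The other coefficients are unchanged. We have $\lambda_0=\mu_0=1$, and $\det h=1$ gives
\begin{equation}\label{eq:det}
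 \lambda_2(h)+\mu_2(h)=\lambda_1(h)\mu_1(h).
\end{equation}

\begin{defn}
For $h\in U$, put $h^+=hE^+(-\lambda_1(h))$ and $h^-=hE^-(-\mu_1(h))$. We define a point $x(h)$ and
a line $y(h)$ of $D(k,q)$ by taking the first $k$ of the following coordinates:
\begin{align*}
 x_1&=\mu_1(h^+),& y_1&=\lambda_1(h^-),\\
 x_{2n-2}&=(-1)^n\lambda_n(h^+),& y_{2n-2}&=(-1)^{n+1}\lambda_n(h^-) &&(n\ge2),\\
 x_{2n-3}&=(-1)^{n+1}\mu_n(h^+),& y_{2n-3}&=(-1)^{n}\mu_n(h^-) &&(n\ge3).
\end{align*}
\end{defn}

\begin{lem}\label{lem:edge}
Let $h\in U$ and let $r\ge3$ be an integer.
\begin{enumerate}
\item The pair $e(h)=\{x(h),y(h)\}$ is an edge of $D(k,q)$.
\item The map $u\mapsto e(hE^+(u))$ is a bijection from $\F_q$ to the set of edges at $x(h)$. The map
$u\mapsto e(hE^-(u))$ is a bijection from $\F_q$ to the set of edges at $y(h)$.
\item If $k\le2r-4$, then $e(h)$ depends only on $h\bmod z^r$. If $k=2r-4$, then $e(h)$
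determines $h\bmod z^r$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We have $x_1=\mu_1(h)$ and $y_1=\lambda_1(h)$, so that $h=h^+E^+(y_1)=h^-E^-(x_1)$. Comparing
coefficients, we obtain
\[
 \lambda_n(h^-)-\lambda_n(h^+)=y_1\lambda_{n-1}(h^+),\qquad
 \mu_n(h^+)-\mu_n(h^-)=x_1\mu_{n-1}(h^-)
\]
for odd $n$, and
\[
 \lambda_n(h^+)-\lambda_n(h^-)=x_1\lambda_{n-1}(h^-),\qquad
 \mu_n(h^-)-\mu_n(h^+)=y_1\mu_{n-1}(h^+)
\]
for even $n\ge2$. The identity for $\lambda_n$ with $n\ge2$ is \eqref{eq:adj} for $i=2n-2$. The
identity for $\mu_n$ with $n\ge4$ is \eqref{eq:adj} for $i=2n-3$. Finally, $\mu_1(h^-)=0$, so
\eqref{eq:det} gives $\mu_2(h^-)=-\lambda_2(h^-)=y_2$. Hence the identity for $\mu_3$ is
\eqref{eq:adj} for $i=3$.

(ii) Replacing $h$ by $hE^+(u)$ leaves $h^+$ unchanged and adds $u$ to $y_1$. This gives the first
claim. Similarly, replacing $h$ by $hE^-(u)$ leaves $h^-$ unchanged and adds $u$ to $x_1$.

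(iii) The coordinates of index at most $2r-4$ involve only $\lambda_n(h^\pm)$ and $\mu_n(h^\pm)$
with $n<r$, which proves the first claim. If $k=2r-4$, they give $y_1$ and all $\lambda_n(h^+)$,
$\mu_n(h^+)$ with $1\le n<r$, except $\lambda_1(h^+)$ and $\mu_2(h^+)$. These two are equal to $0$
and $-\lambda_2(h^+)$. So $h=h^+E^+(y_1)$ is determined modulo $z^r$.
\end{proof}

\subsection{Cycles and traces}

We call a matrix \emph{admissible} over $\F_q$ if it has the form
$\left(\begin{smallmatrix}z&b\\c&0\end{smallmatrix}\right)$ with $b,c\in\F_q^\times$. The trace of
a product of $r\ge1$ admissible matrices is monic of degree $r$, and its determinant lies in
$\F_q^\times$. We will use the factorization
\begin{equation}\label{eq:factor}
 \begin{pmatrix}z&b\\c&0\end{pmatrix}=E^+(c^{-1})\begin{pmatrix}0&b\\c&0\end{pmatrix}.
\end{equation}

\begin{prop}\label{prop:cycle}
Let $r\ge3$.
\begin{enumerate}
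\item Suppose that a product of $r$ admissible matrices over $\F_q$ has trace $z^r$. Then $D(k,q)$
has a reduced closed walk of length $2r$ for every $k$ with $2\le k\le2r-4$. For $k=2r-4$ this walk
is a cycle.
\item If $D(2r-4,q)$ has a cycle of length $2r$, then such a product exists.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $P$ be the product and put $w=\det P$. The Cayley--Hamilton theorem gives
\[
 P^2=z^rP-w\equiv-w\pmod{z^r}.
\]
By \eqref{eq:factor} we can write $P^2=E^+(t_1)J_1\cdots E^+(t_{2r})J_{2r}$, where $t_j\in\F_q^\times$
and the $J_j$ are constant invertible antidiagonal matrices. Put $S_j=J_1\cdots J_j$ and $S_0=1$.
The matrix $S_{j-1}$ is diagonal for odd $j$ and antidiagonal for even $j$. Hence
$S_{j-1}E^+(t_j)S_{j-1}^{-1}$ equals $E^+(u_j)$ for odd $j$ and $E^-(u_j)$ for even $j$, with
$u_j\ne0$. It follows that $P^2=MS_{2r}$, where
\begin{equation}\label{eq:word}
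 M=E^+(u_1)E^-(u_2)\cdots E^+(u_{2r-1})E^-(u_{2r}),\qquad u_j\in\F_q^\times.
\end{equation}
Setting $z=0$ shows that $S_{2r}=-w$. Therefore $M\equiv1\pmod{z^r}$.

Let $h_j$ be the product of the first $j$ factors of $M$, with $h_0=1$. By
Lemma~\ref{lem:edge}~(ii), the edges $e(h_{j-1})$ and $e(h_j)$ are distinct and have a common vertex
$v_j$, which is a point for odd $j$ and a line for even $j$. By Lemma~\ref{lem:edge}~(iii), we have
$e(h_{2r})=e(h_0)$. So $v_1,\dots,v_{2r}$ form a reduced closed walk. If a vertex is repeated, the
walk contains a cycle of length less than $2r$. For $k=2r-4$ this is excluded by
Theorem~\ref{thm:LU}.

(ii) By edge-transitivity we may assume that the cycle contains $e(1)$. Following it from the
point $x(1)$ and using Lemma~\ref{lem:edge}, we obtain a product $M$ as in \eqref{eq:word} with
$M\equiv1\pmod{z^r}$. Write $M=XY^{-1}$, where $X$ is the product of the first $r$ factors. Both $X$
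and $Y$ have degree $r$, so $X-Y=z^rC$ with $C$ constant.

The product $X$ begins with a factor $E^+$ and the product $Y$ begins with a factor $E^-$. Their
leading coefficients are therefore nonzero multiples of the matrix units $e_{11}$ and $e_{22}$ if
$r$ is even, and of $e_{12}$ and $e_{21}$ if $r$ is odd. So $C$ and its adjugate $C'$ are
invertible, and they are diagonal for even $r$ and antidiagonal for odd $r$. From
\[
 1=\det(X-z^rC)=1-z^r\Tr(XC')+z^{2r}\det C
\]
we get $\Tr(XC')=z^r\det C$. Put $J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.
Since $E^-(u)=JE^+(u)J$, we have
\[
 XC'=\bigl(E^+(u_1)J\bigr)\cdots\bigl(E^+(u_{r-1})J\bigr)\bigl(E^+(u_r)J^{r+1}C'\bigr).
\]
The matrix $J^{r+1}C'$ is antidiagonal, so each of these $r$ factors is a nonzero scalar multiple
of an admissible matrix. The trace of the product of those admissible matrices is monic and
proportional to $z^r$, hence equal to $z^r$.
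\end{proof}

\section{Main Theorem}\label{sec:main}

\begin{thm}\label{thm:main}
Let $q$ be an odd prime power which is a square, and let $k\ge2$.
\begin{enumerate}
\item The girth of $D(k,q)$ is $k+5$ if $k$ is odd, and $k+4$ if $k$ is even.
\item The graph $D(k,q)$ has a cycle of every even length $\ell$ with $g_k\le\ell<2g_k$.
\end{enumerate}
\end{thm}

From now on $q=Q^2$ with $Q$ odd, and $\kappa=\F_Q$. We fix a non-square $d\in\kappa^\times$ and a
square root $\sqrt d\in\F_q$. For $a\in\kappa$, put
\[
 C(a)=\begin{pmatrix}z&a\sqrt d+1\\ a\sqrt d-1&0\end{pmatrix}.
\]
As $1$ and $\sqrt d$ are linearly independent over $\kappa$, the matrix $C(a)$ is admissible over
$\F_q$ for \emph{every} $a\in\kappa$.

Let $\Delta\in\kappa[z]$ be monic of degree $r\ge1$, and assume that
$\Delta(-z)=(-1)^r\Delta(z)$. Let $\varepsilon\in\{0,1\}$ be congruent to $r$ modulo $2$. For
$w\in\kappa^\times$, put
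\[
 \delta_w=T^{\varepsilon}(\Delta^2-4w)\in\kappa[T].
\]

\begin{cond}\label{cond}
There is $w\in\kappa^\times$ such that $\delta_w$ is a square neither in $\kappa((T))$ nor in
$\kappa((T-4))$.
\end{cond}

\begin{thm}\label{thm:trace}
If $\Delta$ satisfies Condition~\ref{cond}, then there are $a_1,\dots,a_r\in\kappa$ such that
\[
 \Tr\bigl(C(a_1)\cdots C(a_r)\bigr)=\Delta.
\]
\end{thm}

\begin{rem}
For example, let $q=9$ and $d=-1$. Then
\[
 \Tr\bigl(C(1)C(-1)C(0)C(0)\bigr)=z^4,\qquad
 \Tr\bigl(C(1)C(1)C(0)C(1)C(0)\bigr)=z^5.
\]
These identities give a cycle of length $8$ in $D(4,9)$ and a cycle of length $10$ in $D(6,9)$.
\end{rem}

\section{A quaternion order}\label{sec:order}

\subsection{The order and its matrix representation}

Let $s$ be an indeterminate, and write $A\mapsto A^*$ for the involution $s\mapsto s^{-1}$ of
$\kappa[s,s^{-1}]$. We identify $z$ with $s+s^{-1}$, so that the ring of invariants is $\kappa[z]$.
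We consider the $\kappa[z]$-algebra
\[
 \Lambda=\kappa[s,s^{-1}]\oplus\ii\,\kappa[s,s^{-1}],\qquad \ii^2=d,\qquad A\ii=\ii A^*.
\]
It is free over $\kappa[z]$ with basis $1,s,\ii,s\ii$, and it is an order in the quaternion algebra
$\mathcal H=\Lambda\otimes_{\kappa[z]}\kappa(z)$. The reduced trace and the reduced norm are
\begin{equation}\label{eq:norm}
 \Trd(A+\ii B)=A+A^*,\qquad \Nrd(A+\ii B)=AA^*-dBB^*.
\end{equation}
The subring $L=\kappa\oplus\kappa\ii$ is a field, because $d$ is not a square.

\begin{lem}\label{lem:rho}
For $a_1,\dots,a_n\in\kappa$, we have
\[
 \Trd\bigl(s(1+a_1\ii)\cdots s(1+a_n\ii)\bigr)=\Tr\bigl(C(a_1)\cdots C(a_n)\bigr).
\]
\end{lem}

\begin{proof}
Put
\[
 \rho(s)=\begin{pmatrix}z&1\\-1&0\end{pmatrix},\qquad
 \rho(\ii)=\sqrt d\begin{pmatrix}-1&0\\z&1\end{pmatrix},\qquad\text{so that}\quad
 \rho(s)\rho(\ii)=\sqrt d\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
Then $\rho(s)+\rho(s)^{-1}=z$, $\rho(\ii)^2=d$ and $\rho(s)\rho(\ii)\rho(s)=\rho(\ii)$. Hence $\rho$
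extends to a homomorphism of $\kappa[z]$-algebras $\Lambda\to M_2(\F_q[z])$. Both $\Tr\circ\rho$ and
$\Trd$ take the values $2,z,0,0$ on the basis $1,s,\ii,s\ii$, so they agree. Finally,
$\rho(s(1+a\ii))=C(a)$.
\end{proof}

\subsection{Units and right ideals}

Every $x\in\Lambda$ has a unique expression
\[
 x=\sum_{m\in\mathbb Z}c_m(x)s^m,\qquad c_m(x)\in L.
\]
These coefficients satisfy
\begin{equation}\label{eq:coeff}
 c_m(xs)=c_{m-1}(x),\qquad c_m\bigl(x(u+v\ii)\bigr)=u\,c_m(x)+v\,c_{-m}(x)\ii\quad(u,v\in\kappa).
\end{equation}
We say that $x$ is even (resp.\ odd) if $c_m(x)=0$ for all odd (resp.\ even) $m$, and
\emph{homogeneous} if it is even or odd. This is a $\mathbb Z/2\mathbb Z$-grading of $\Lambda$, in
which $s$ and $z$ are odd and $L$ is even. For $x\ne0$, let $\deg x$ be the largest $|m|$ with
$c_m(x)\ne0$, and put $\deg0=-\infty$.

\begin{defn}
A homogeneous element $x$ of degree $n\ge1$ is \emph{nondegenerate} if $c_n(x)$ and $c_{-n}(x)\ii$
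are linearly independent over $\kappa$. Otherwise it is \emph{degenerate}.
\end{defn}

\begin{lem}\label{lem:reduce}
Let $x\in\Lambda$ be homogeneous of degree $n\ge1$.
\begin{enumerate}
\item If $c_n(x)=0$, then $\deg(xs)<n$.
\item If $x$ is degenerate, then $\deg(x\xi s)<n$ for some $\xi\in L^\times$.
\item If $x$ is nondegenerate, then $\Nrd(x)$ has degree $2n$ in $z$, and the maps
$\xi\mapsto c_n(x\xi)$ and $\xi\mapsto c_{-n}(x\xi)$ are bijections from $L$ to $L$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By homogeneity, the exponents occurring in $x$ lie between $-n$ and $n-2$. Those in $xs$
therefore lie between $-n+1$ and $n-1$.

(ii) By \eqref{eq:coeff}, there is $\xi\in L^\times$ with $c_n(x\xi)=0$. Multiplication by $\xi$
preserves the degree and the parity, so (i) applies to $x\xi$.

(iii) Write $c_m(x)=a_m+b_m\ii$ with $a_m,b_m\in\kappa$. By \eqref{eq:norm}, the coefficient of
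$s^{2n}$ in $\Nrd(x)$ is $a_na_{-n}-db_nb_{-n}$, and no higher power occurs. This coefficient is the
determinant of the two vectors
\[
 c_n(x)=a_n+b_n\ii,\qquad c_{-n}(x)\ii=db_{-n}+a_{-n}\ii,
\]
so it is nonzero. The first map is bijective by \eqref{eq:coeff}. Multiplying the two vectors by
$\ii$ shows that $c_n(x)\ii$ and $c_{-n}(x)$ are independent as well, so the second map is bijective.
\end{proof}

\begin{cor}\label{cor:units}
Let $x\in\Lambda$ be homogeneous with $\Nrd(x)\in\kappa^\times$. Then
$x=\xi_0s\xi_1\cdots s\xi_n$ for some $n\ge0$ and $\xi_0,\dots,\xi_n\in L^\times$.
\end{cor}

\begin{proof}
We use induction on $\deg x$. If $\deg x=0$, then $x\in L^\times$. Otherwise $x$ is degenerate by
Lemma~\ref{lem:reduce}~(iii). By Lemma~\ref{lem:reduce}~(ii), there is $\xi\in L^\times$ such that
the induction hypothesis applies to $x\xi s$. Since $s^{-1}=\ii s\ii^{-1}$, the element
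$x=(x\xi s)s^{-1}\xi^{-1}$ has the required form.
\end{proof}

\begin{prop}\label{prop:principal}
Let $I$ be a nonzero right ideal of $\Lambda$ generated by homogeneous elements. Then $I=x\Lambda$
for a homogeneous element $x$.
\end{prop}

\begin{proof}
Let $x$ be a nonzero homogeneous element of $I$ of the least degree $n$. If $n=0$, then $x$ is a
unit and $I=\Lambda=x\Lambda$. Suppose that $n\ge1$. By Lemma~\ref{lem:reduce}~(ii), $x$ is
nondegenerate. We show that every nonzero homogeneous $y\in I$ lies in $x\Lambda$, by induction on
$m=\deg y\ge n$. Using Lemma~\ref{lem:reduce}~(iii), choose $\xi,\xi'\in L$ with
\[
 c_n(x\xi)=c_m(y),\qquad c_{-n}(x\xi')=c_{-m}(y).
\]

Suppose that $m=n$. Then $y'=y-x\xi$ is a homogeneous element of $I$ with $\deg y'\le n$ and
$c_n(y')=0$. By Lemma~\ref{lem:reduce}~(i), either $y'$ or $y's$ has degree less than $n$. Hence
$y'=0$.

Suppose that $m>n$, and put
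\[
 y'=y-x\xi s^{m-n}-x\xi's^{n-m}\in I.
\]
All three terms have the parity of $m$. The exponents in the second term lie between $m-2n$ and $m$,
and those in the third lie between $-m$ and $2n-m$. Since $m-2n>-m$, we get
$c_m(y')=c_{-m}(y')=0$. So $\deg y'<m$, and $y'\in x\Lambda$ by induction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:trace}}

We use the following form of the Hasse principle.

\begin{thm}[{\cite[Proposition~14.6.7]{Voight}}]\label{thm:Hasse}
Let $B$ be a quaternion algebra over a global field $K$, and let $K'/K$ be a separable quadratic
field extension. Then $K'$ embeds in $B$ as a $K$-algebra if and only if no place of $K$ at which
$B$ is ramified splits in $K'$.
\end{thm}

\begin{prop}\label{prop:gamma}
Suppose that $\Delta$ satisfies Condition~\ref{cond} with the constant $w$. Then there is a
homogeneous element $\gamma\in\Lambda$ with $\Trd(\gamma)=\Delta$ and $\Nrd(\gamma)=w$.
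\end{prop}

\begin{proof}
Put $\jj=s^2-s^{-2}$. Then $\ii\jj=-\jj\ii$ and $\jj^2=T(T-4)$. So the $\kappa(T)$-span $B$ of
$1,\ii,\jj,\ii\jj$ in $\mathcal H$ is the quaternion algebra $(d,\,T(T-4))$ over $\kappa(T)$. At every
place of $\kappa(T)$ other than $T=0$ and $T=4$, including $T=\infty$, both $d$ and $T(T-4)$ have even
valuation. Since the residue characteristic is odd, $B$ is split at all these places.

By Condition~\ref{cond}, $\kappa(T)(\sqrt{\delta_w})$ is a quadratic field extension in which neither
$T=0$ nor $T=4$ splits. Theorem~\ref{thm:Hasse} gives $\omega\in B\setminus\kappa(T)$ with
$\omega^2=\delta_w$. Such an element is a linear combination of $\ii,\jj,\ii\jj$, so $\Trd(\omega)=0$.
Put
\[
 \gamma_0=\frac{\Delta+z^{-\varepsilon}\omega}{2}\in\mathcal H.
\]
Then $\Trd(\gamma_0)=\Delta$ and $\Nrd(\gamma_0)=(\Delta^2-T^{-\varepsilon}\delta_w)/4=w$.

We now conjugate $\gamma_0$ into $\Lambda$. The elements $\ii,\jj,\ii\jj$ are even, and
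$z^{-\varepsilon}=z^\varepsilon/T^\varepsilon$. Hence there is a nonzero $f\in\kappa[T]$ such that
$f\gamma_0$ is a homogeneous element of $\Lambda$, of the same parity as $r$. Consider the right
ideal
\[
 I=f\Lambda+f\gamma_0\Lambda.
\]
The relation $\gamma_0^2=\Delta\gamma_0-w$ shows that $\gamma_0I\subset I$. By
Proposition~\ref{prop:principal}, $I=x\Lambda$ with $x$ homogeneous, and $x$ is invertible in
$\mathcal H$ because $f\in x\Lambda$. Therefore $\gamma=x^{-1}\gamma_0x$ lies in $\Lambda$. It has the
same reduced trace and norm as $\gamma_0$. Finally, $(fx)\gamma=(f\gamma_0)x$ is homogeneous, and
$fx$ is homogeneous and not a zero divisor. So $\gamma$ is homogeneous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trace}]
Take $\gamma$ as in Proposition~\ref{prop:gamma}. By Corollary~\ref{cor:units}, it is a product of
elements of $L^\times$ and copies of $s$. Among all such products which are conjugate to $\gamma$ in
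$\mathcal H$, choose one with the least number $n$ of factors $s$. We have $n\ge1$, because
$\Trd(\gamma)=\Delta$ is not constant. After a further conjugation, the product has the form
\[
 s\xi_1s\xi_2\cdots s\xi_n,\qquad \xi_j\in L^\times.
\]

We claim that no $\xi_j$ lies in $\kappa\ii$. By cyclic permutation, it suffices to consider $\xi_1$.
Suppose that $\xi_1\in\kappa\ii$. If $n=1$, then $\Delta=\Trd(s\xi_1)=0$, which is false. If $n\ge2$,
then $s\xi_1s=\xi_1$, which contradicts the minimality of $n$.

We can therefore write $\xi_j=u_j(1+a_j\ii)$ with $u_j\in\kappa^\times$ and $a_j\in\kappa$. By
Lemma~\ref{lem:rho},
\[
 \Delta=u_1\cdots u_n\Tr\bigl(C(a_1)\cdots C(a_n)\bigr).
\]
The trace on the right is monic of degree $n$. Hence $n=r$ and $u_1\cdots u_n=1$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{lem}\label{lem:local}
For every $r\ge1$, the polynomial $\Delta=z^r$ satisfies Condition~\ref{cond}.
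\end{lem}

\begin{proof}
As $u$ runs over the non-squares in $\kappa^\times$, the element $1+u$ takes $(Q-1)/2$ values, all
different from $1$. There are only $(Q-3)/2$ nonzero squares different from $1$. So we can choose a
non-square $u$ such that $1+u$ is either a non-square or zero. Put $w=-4^{r-1}u$, so that
\[
 \delta_w=T^\varepsilon(T^r+4^ru).
\]

Consider the place $T=0$. If $r$ is odd, then $\delta_w$ has valuation $1$. If $r$ is even, its value
is the non-square $4^ru$. In both cases $\delta_w$ is not a square in $\kappa((T))$.

Consider the place $T=4$. If $1+u\ne0$, the value of $\delta_w$ is the non-square
$4^{r+\varepsilon}(1+u)$. If $1+u=0$, write $r=p^tr_0$ with $p\nmid r_0$. Then
\[
 \delta_w=T^\varepsilon(T^{r_0}-4^{r_0})^{p^t}
\]
has valuation $p^t$, which is odd. In both cases $\delta_w$ is not a square in $\kappa((T-4))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
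Let $\ell=2r$ be an even integer with $g_k\le\ell<2g_k$. Then $r\ge3$ and $k\le2r-4$. By
Lemma~\ref{lem:local} and Theorem~\ref{thm:trace}, there are $a_1,\dots,a_r\in\kappa$ with
\[
 \Tr\bigl(C(a_1)\cdots C(a_r)\bigr)=z^r.
\]
All the $C(a_j)$ are admissible over $\F_q$. By Proposition~\ref{prop:cycle}~(i), the graph $D(k,q)$
has a reduced closed walk of length $\ell$.

Suppose that this walk visits a vertex twice. Cutting it there gives two walks of positive length
without backtracking, each of which ends where it starts. Each of them contains a cycle, so
Theorem~\ref{thm:LU} gives $\ell\ge2g_k$, a contradiction. Hence the walk is a cycle, which proves
(ii). The case $\ell=g_k$, together with the lower bound of Theorem~\ref{thm:LU}, proves (i).
\end{proof}

\begin{rem}
If $q\ge5$ is odd and not a square, Proposition~\ref{prop:cycle} still shows that the girth
conjecture over $\F_q$ is equivalent to the solvability of \eqref{eq:trace} in $\F_q^\times$ for all
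$r\ge3$. Our construction of solutions needs a subfield of index two, and it gives no information
in that case.
\end{rem}

\end{document}
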